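# Hadron size and Goldstone modes in the rotational curvature of the chiral crossover

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the rotational curvature of the chiral crossover line analytically, going beyond the ideal gas of point-like hadrons for which it was recently fitted. At distance $r$ from the axis the leading bulk coefficient is $k_2=T_0^2(r^2+\ell^2)/2$, where $T_0$ is the crossover temperature at rest. For a hadron resonance gas with arbitrary spins and scalar form factors, we obtain the condensate to all orders in the angular velocity, and $\ell^2$ and the next coefficient $k_4$ in closed form. The scalar radii enter $\ell^2$ at leading order and, for pions and nucleons, outweigh the spin term kept in the point-like model. We then include pion interactions through two loops of chiral perturbation theory. Finally, without using a hadron gas, we show that Goldstone modes make $\ell^2$ diverge as $m_l^{-1/2}$ at small light-quark mass throughout the chirally broken phase. The coefficient of this singularity is given exactly by static quantities of non-rotating QCD.

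## I. INTRODUCTION

At zero baryon density, chiral symmetry is restored in quantum chromodynamics (QCD) through a crossover near 156 MeV [1]. The polarization of $\Lambda$ hyperons shows that the matter produced in non-central heavy-ion collisions rotates rapidly [2]. This raises the question of how the crossover temperature $T_c$ depends on the angular velocity $\omega$.

Effective models generally find that rotation lowers $T_c$ [3], as the Tolman–Ehrenfest law suggests [4]. Lattice simulations in rotating coordinates, continued from imaginary $\omega$, report the opposite trend and describe it through the local velocity $\omega r$ [5–7]. A dependence on $\omega r$ alone gives no shift on the axis, so the on-axis shift has to be calculated separately.

The hadron resonance gas (HRG) was extended to rotating matter by Fujimoto, Fukushima and Hidaka [8]. Biswas, Petreczky and Sharma [9] located the crossover in the HRG as the temperature at which the renormalized condensate is halved. Padhan, Pradhan, Chatterjee and Sahoo [10] combined these two ideas. They found numerically that $T_c$ falls with $\omega$, $r$ and the baryon chemical potential $\mu_B$. They also fitted

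$$
\frac{T_c}{T_0}=1-k_2\Big(\frac{\omega}{T_0}\Big)^2-k_4\Big(\frac{\omega}{T_0}\Big)^4+\dots,\tag{1}
$$

with $T_0=162.45$ MeV, obtaining $k_2=10.578\pm0.118$ and $k_4=-68.145\pm6.416$.

In that calculation the condensate is the derivative of a local pressure with respect to a uniform quark mass. A uniform mass probes each hadron at zero momentum transfer. A rotating medium is inhomogeneous, however, so its local condensate also depends on how the scalar density is distributed inside each hadron.

In this work we include that distribution and the interactions, and we replace the fit by closed expressions. Our trace method is the one developed for free fields by Becattini, Buzzegoli and Palermo [11]. Interacting scalar models under rotation were studied in Ref. [12]. To our knowledge, the form-factor formula (9), the coefficients (18)–(20), the two-loop result (23) and the chiral-limit law (24) are new.

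Section II derives the local condensate in the HRG, in chiral perturbation theory ($\chi$PT) and near the chiral limit. Section III extracts the curvature coefficients and checks the three calculations against one another. Section IV summarizes the results.

## II. FORMALISM

### A. Local condensate in a rotating medium

The density operator is proportional to $\exp[-(H-\omega J_z-\mu_BN_B)/T]$, and we set $\mu_S=\mu_Q=0$. With $\mathcal O=m_l(\bar uu+\bar dd)$, the local depletion of the condensate is

$$
D=\langle\mathcal O(\mathbf x)\rangle-\langle\mathcal O\rangle_{\rm vac}.\tag{2}
$$

At rest it equals $D_0=-m_l\,\partial P/\partial m_l$. The renormalized condensate $\Delta_l^R$ of Refs. [9,10] is proportional to $m_l\Sigma_0-D$, where $\Sigma_0$ is the magnitude of the two-flavor vacuum condensate in the chiral limit. We use the same criterion as those papers, namely $D=m_l\Sigma_0/2$ at $T=T_c$.

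Real rotation requires a wall inside the light cylinder. Unless a wall is mentioned, we compute *bulk* Taylor coefficients in $\omega$. These are connected correlators of $\mathcal O$ with powers of $J_z$ in the infinite medium at rest, and they apply many screening lengths from the wall. They can be generated at imaginary $\omega$. We do not assume that the Taylor series converges.

Symmetry fixes their dependence on $r$. Define $y=1/T^2$, $\theta=\omega/T$, $u=r\theta$ and $\hat\mu=\mu_B/T$. Following Ref. [13], write $J_z=J'+rP_2$, where $J'$ is the angular momentum about the observation point $(r,0,0)$. The exponent of the density operator becomes

$$
-H/T+uP_2+\theta J'+\hat\mu N_B .
$$

By translation invariance, $D$ depends on $r$ only through $u$. Rotations by $\pi$ about the observation point show that $D$ is even in $u$ and in $\theta$ separately. At $\theta=0$ the state is a boosted homogeneous medium, so $D=D_0(y-u^2,\hat\mu)$.

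At second order we can therefore write

$$
D=D_0+\tfrac12\omega^2\,(r^2+\ell^2)\,T\partial_TD_0+O(\omega^4),\tag{3}
$$

with the derivative taken at fixed $\hat\mu$. This defines $\ell^2(T,\hat\mu)$ wherever $\partial_TD_0\neq0$. The same symmetries restrict the crossover line at fixed $\hat\mu$ to the form

$$
y=T_0^{-2}+(r^2+\ell^2)\theta^2+(Ar^2+C)\theta^4+O(\theta^6),\tag{4}
$$

where $A$ and $C$ do not depend on $r$. Dividing by $y$, using $\theta^2=y\omega^2$ and comparing with Eq. (1) gives

$$
k_2=\frac{T_0^2}{2}(r^2+\ell^2),\qquad k_4=\frac{k_2^2}{2}+\frac{T_0^2}{2}(Ar^2+C).\tag{5}
$$

The Tolman–Ehrenfest approximation replaces $T$ by $T_r=T/\sqrt{1-\omega^2r^2}$ and corresponds to $\ell^2=A=C=0$. All the dynamics lies in these three constants.

### B. Hadron resonance gas with scalar form factors

The HRG treats hadrons and resonances as stable free particles. We keep the full one-body part of $\mathcal O$. Species $i$ has mass $M_i$, spin $S_i$ and sigma term $\sigma_i=m_l\,\partial M_i/\partial m_l$. For $|\mu_i|<M_i$, expanding the occupation numbers gives

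$$
D=\sum_i\sum_{n\ge1}z_{in}\,{\rm Tr}_i\!\left[\mathcal O(\mathbf x)\,e^{-nE/T}e^{n\theta J_z}\right],\qquad z_{in}=(\pm1)^{n+1}e^{n\mu_i/T}.\tag{6}
$$

The trace runs over one-particle states, and the upper sign is for mesons.

For $n\theta=-i\phi$, the last factor is a rotation $\mathcal R$ by the angle $\phi$. The trace then involves matrix elements between the momenta $p$ and $p'=\mathcal Rp$, with momentum transfer

$$
t=(p-p')^2=-4p_\perp^2\sin^2(\phi/2).
$$

The position enters through the phase $e^{i(\mathbf p'-\mathbf p)\cdot\mathbf x}$, whose azimuthal average is $J_0(r\sqrt{-t})=I_0(r\sqrt t)$.

To perform the spin sum, let $\Lambda$ be the pure boost in the plane of $p$ and $p'$ that takes $p'$ to $p$. Quantize the spin along the boost direction in the rest frame of $p$. Invariance under rotations about that direction gives

$$
\langle p\lambda|\mathcal O(0)\Lambda^{-1}|p\lambda'\rangle=\delta_{\lambda\lambda'}\Gamma_{i\lambda}(t),\qquad \Gamma_{i\lambda}(0)=2M_i\sigma_i.\tag{7}
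$$

The $\Gamma_{i\lambda}$ are the scalar form factors in the Breit frame. We take them to be smooth at $t=0$.

The transformation $\Lambda\mathcal R$ fixes $p$, so it is a rest-frame rotation by some angle $\Theta$. Its axis is the vector $(p_z,0,0,E)$, which is fixed by both $\mathcal R$ and $\Lambda$. This vector is orthogonal to $p$ and $p'$, and hence to the quantization direction. The diagonal matrix elements of $\Lambda\mathcal R$ are therefore the Wigner functions $d^{S_i}_{\lambda\lambda}(\Theta)$.

The angle can be computed in the Dirac representation. With $v=\gamma\cdot p/M_i$ and $v'=\gamma\cdot p'/M_i$, we have

$$
\Lambda=\frac{1+vv'}{2\sqrt{1-t/4M_i^2}},\qquad v'\mathcal R=\mathcal Rv .
$$

It follows that ${\rm tr}(vv'\mathcal R)={\rm tr}\,\mathcal R=4\cos(\phi/2)$, while ${\rm tr}(\Lambda\mathcal R)=4\cos(\Theta/2)$. In terms of $\vartheta=n\theta$, the spin sum is

$$
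W_i(t,\vartheta)=\sum_{\lambda=-S_i}^{S_i}\Gamma_{i\lambda}(t)\,d^{S_i}_{\lambda\lambda}(\Theta),\qquad \cos\frac\Theta2=\frac{\cosh(\vartheta/2)}{\sqrt{1-t/4M_i^2}}.\tag{8}
$$

Each $d^S_{\lambda\lambda}$ is a polynomial in $\cos(\Theta/2)$, so $W_i$ is smooth at the origin. All bulk coefficients are generated by

$$
\boxed{D=\sum_{i,n}z_{in}\int\!\frac{d^3p}{(2\pi)^3\,2E}\,e^{-nE/T}\,I_0(r\sqrt{t_n})\,W_i(t_n,n\theta)},\qquad t_n=4p_\perp^2\sinh^2\frac{n\theta}{2}.\tag{9}
$$

For spin 0, $W=\Gamma(t)$. For spin $\frac12$, $W=4M\sigma(t)\cosh(\vartheta/2)$, where $\sigma(t)$ is the usual scalar form factor.

The model of Refs. [8,10] is a special case. Without its wall cutoff, the sum over orbital modes in that model is Graf's identity,

$$
\sum_\nu J_\nu^2(p_\perp r)\,e^{\nu n\theta}=I_0(r\sqrt{t_n}).
$$

It therefore equals Eq. (9) with $W_i(t,\vartheta)$ replaced by $W_i(0,\vartheta)=2M_i\sigma_i\sum_\lambda e^{\lambda\vartheta}$. We call this the point-like model. Since $t_n=O(\omega^2)$, the replacement drops terms that already contribute to $k_2$.

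### C. Pion interactions at two loops

At low temperature and $\mu_B=0$, interactions can be included systematically in two-flavor $\chi$PT. With the unit vector $U=(\sqrt{1-\pi^2/F^2},\boldsymbol\pi/F)$, the Euclidean terms needed are [14]

$$
\mathcal L=\tfrac12F^2(\partial U)^2-F^2\chi U_0-l_3\chi^2U_0^2+l_4\,\partial\chi\cdot\partial U_0 .
$$

The source $\chi(x)$ is proportional to a local quark mass. After differentiation we set it equal to $M^2$, the lowest-order squared pion mass. The quartic vertex is $[(\partial\pi^2)^2+\chi(\pi^2)^2]/8F^2$.

Imaginary rotation twists the thermal boundary condition and leaves the vertices unchanged. Let $G$ be the twisted propagator of $-\partial^2+\chi$, and let $g(x)=G(x,x)$. In dimensional regularization its equation of motion gives $\partial_x\!\cdot\partial_{x'}G|_{x'=x}=\frac12\partial^2g-\chi g$. Wick's theorem then gives

$$
\langle(\pi^2)^2\rangle=15g^2,\qquad \langle(\partial\pi^2)^2\rangle=12(\partial g)^2+6g\,\partial^2g-12\chi g^2 .
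$$

After integrating by parts and dropping terms that do not depend on the state,

$$
-\ln Z=\tfrac32{\rm Tr}\ln(-\partial^2+\chi)+\frac3{F^2}\int d^4x\Big[\tfrac14(\partial g)^2+\tfrac18\chi g^2+l_3\chi^2g+\tfrac12l_4\chi\,\partial^2g\Big].\tag{10}
$$

For constant $g$ this is the known two-loop free energy [15]. We differentiate it using $\delta g(x')/\delta\chi(x)=-G(x,x')^2$ and $\int_{x'}G^2=-\partial g/\partial M^2$. Up to a constant,

$$
\begin{aligned}
\frac{D}{M^2}={}&\frac32g+\frac{3}{F^2}\Big[\frac{g^2}8+2l_3M^2g+l_3M^4\frac{\partial g}{\partial M^2}+\frac{l_4}2\nabla^2g\Big]\\
&+\frac3{4F^2}\int d^4x'\,G(x,x')^2\,(2\nabla'^2-M^2)\,g(x').
\end{aligned}\tag{11}
$$

The thermal part of $g$ is Eq. (9) for one species with $W=2$. It equals $g_1(T_r)+O(\omega^4)$, where

$$
g_1=\frac{MT}{2\pi^2}\sum_n\frac{K_1(nM/T)}{n},\qquad g_{k+1}=-\frac{\partial g_k}{\partial M^2}.
$$

At order $\omega^2$, therefore, $g$ is quadratic in position and $\nabla^2g=2\omega^2T\partial_Tg_1$.

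In the last term of Eq. (11), write $g(x')=g(x)+[g(x')-g(x)]$. All terms that contain only $g(x)$ and its mass derivative add up to $D_0(T_r)$. The remaining terms are already of order $\omega^2$, so in them $G$ can be evaluated at rest.

Let $\Pi_0-\Pi_1\mathbf q^2+\dots$ be the static Fourier transform of $G^2$ at rest. Then $\int G^2[g(x')-g(x)]=\Pi_1\nabla^2g$. With a Feynman parameter $s$, the momentum enters as $M^2\to M^2+s(1-s)\mathbf q^2$, so $\Pi_1=-\frac16\partial\Pi_0/\partial M^2$. We obtain

$$
D-D_0(T_r)=\frac{3M^2\omega^2}{F^2}\,T\partial_Tg_1\,\Big(l_4+\Pi_0-\frac{M^2}2\Pi_1\Big)+O(\omega^4).\tag{12}
$$

The divergence of $\Pi_0$ cancels against that of $l_4$. In terms of the scale-independent constant $\bar l_4$ [14],

$$
l_4+\Pi_0=\frac{\bar l_4-1}{16\pi^2}+g_2,\qquad \Pi_1=\frac1{96\pi^2M^2}+\frac{g_3}6 .\tag{13}
$$

### D. Goldstone modes near the chiral limit

We now fix any temperature in the broken phase of QCD with two massless flavors, at $\mu_B=0$, and turn on a small $m_l$. The only long-ranged static fields are the three Goldstone modes. Their action involves the chiral-limit condensate $\Sigma(T)$ and the static spatial decay constant $f(T)$. Their screening mass is given by $\bar m^2=m_l\Sigma/f^2$ [16].

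In a stationary background, this action is written on the spatial metric of the comoving observers, with coefficients evaluated at the local temperature [17]. For rigid rotation it is

$$
\begin{gathered}
S_3=\int\frac{d^3x\sqrt h}{T_r}\Big[\tfrac12f^2(T_r)\,h^{ij}\partial_iU\cdot\partial_jU-m_l\Sigma(T_r)\,U_0\Big],\\
h=dr^2+\frac{r^2d\varphi^2}{1-\omega^2r^2}+dz^2 .
\end{gathered}\tag{14}
$$

To see which terms matter, count $\nabla\sim\omega\sim\bar m\sim p$. Static fields couple to the mixed time-space components of the metric only through the vorticity, which is $O(p)$. Since $U\cdot\partial_iU=0$, chiral symmetry allows no other $U$-dependent term through $O(p^2)$.

Each loop costs a factor $Tp/f^2$, so the one-loop contribution to $D/m_l$ is $O(p)$. Its $\omega^2$ coefficient is thus proportional to $1/\bar m$. Higher loops and further operators, such as $m_l\omega^2U_0$, enter $D/m_l$ at $O(p^2)$ or beyond. Their $\omega^2$ coefficients are at most logarithmic in $\bar m$. One loop therefore gives the leading singularity exactly.

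Set $\zeta=f^2(T_r)/T_r$, and write the Goldstone components of $U$ as $\psi^a/\sqrt\zeta$. The fluctuation operator for $\psi^a$ is

$$
-\nabla_h^2+\bar m^2(T_r)+V,\qquad V=\nabla_h^2\sqrt\zeta/\sqrt\zeta .
$$

If $\mathcal G$ is its Green function at coincident points, varying with respect to a local quark mass gives

$$
D=m_l\Sigma_0-m_l\Sigma(T_r)\Big(1-\frac{3\mathcal G}{2\zeta}\Big).
$$

For an operator $-\nabla_h^2+Q$, the diagonal heat kernel is [18]

$$
(4\pi s)^{-3/2}e^{-sQ}\big[1+sR_h/6-s^2\nabla_h^2Q/6+\dots\big],
$$

where $R_h$ is the scalar curvature. In our background the omitted terms are $O(\omega^4)$. Integrating over $s$ in dimensional regularization gives

$$
\mathcal G=-\frac{\bar m(T_r)}{4\pi}+\frac{R_h/6-V}{8\pi\bar m}-\frac{\nabla_h^2\bar m^2}{96\pi\bar m^3}+O(\omega^4).\tag{15}
$$

At order $\omega^2$ we have $R_h=-6\omega^2$, and $\nabla_h^2X(T_r)=2\omega^2T\partial_TX$ for any function $X$. Hence

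$$
V=\omega^2(T\partial_T\ln f^2-1),\qquad \nabla_h^2\bar m^2=2\omega^2\bar m^2\,T\partial_T\ln(\Sigma/f^2).
$$

The curvature cancels the constant in $V$. The last two terms of Eq. (15) then add up to $-\omega^2T\partial_T\ln(f^{10}\Sigma)/(48\pi\bar m)$. The leading term of order $\omega^2$ is therefore

$$
D-D_0(T_r)=-\frac{\omega^2\,\bar m\,T^2}{32\pi}\,\partial_T\ln(f^{10}\Sigma).\tag{16}
$$

## III. RESULTS AND DISCUSSION

We begin with the HRG and expand the spin sum as

$$
\frac{W_i(t,\vartheta)}{W_i(0,0)}=1+a_i\vartheta^2+b_it+a_i'\vartheta^4+b_i'\vartheta^2t+c_it^2+\dots
$$

Equation (8) gives $a=S(S+1)/6$ and $a'=S(S+1)(3S^2+3S-1)/360$. We define $\langle r^2\rangle_i=6b_i$. For spins 0 and $\frac12$ this is the usual mean square scalar radius.

The momentum integrals follow from

$$
\int\frac{d^3p}{(2\pi)^32E}\,p_\perp^{2k}\,e^{-nE/T}=\frac{2^kk!}{4\pi^2}\Big(\frac{MT}{n}\Big)^{k+1}K_{k+1}\Big(\frac{nM}T\Big).
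$$

For any quantity $X$ that depends on $i$ and $n$, define

$$
[X]_k=\sum_{i,n}X\,z_{in}\,\frac{(2S_i+1)M_i\sigma_i}{2^{k+1}\pi^2}\,n^{k-1}(M_iT)^{k+1}K_{k+1}\Big(\frac{nM_i}T\Big).
$$

Then $D_0=[1]_0$ and $-\partial_y[X]_k=[X]_{k+1}$. A factor $t_n^k$ in Eq. (9) produces a bracket of index $k$ with the weight $k!\,\{4\theta^2(1+n^2\theta^2/12+\dots)\}^k$. Using $I_0(r\sqrt t)=1+r^2t/4+r^4t^2/64+\dots$, we find

$$
\begin{aligned}
D={}&[1]_0+\theta^2\big\{[an^2]_0+[r^2+4b]_1\big\}\\
&+\theta^4\Big\{[a'n^4]_0+\big[n^2\big(\tfrac{r^2+4b}{12}+ar^2+4b'\big)\big]_1+\big[\tfrac{r^4}2+8br^2+32c\big]_2\Big\}+\dots
\end{aligned}\tag{17}
$$

Insert $y=T_0^{-2}+y_2\theta^2+y_4\theta^4$ and hold $D$ fixed. The shift of $y$ contributes $-y_2[1]_1$ at order $\theta^2$. At order $\theta^4$ it contributes

$$
-y_4[1]_1+\tfrac12y_2^2[1]_2-y_2\big([an^2]_1+[r^2+4b]_2\big).
$$

Setting each order to zero, we find that the $r^4$ terms cancel, as Eq. (4) requires, and that

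$$
\boxed{\ell^2=\frac{[an^2]_0+4[b]_1}{[1]_1}},\tag{18}
$$

$$
A=\frac{[n^2]_1/12+4[b]_2}{[1]_1},\tag{19}
$$

$$
C=\frac{[a'n^4]_0+[n^2(b/3+4b'-a\ell^2)]_1+[32c-4b\ell^2+\ell^4/2]_2}{[1]_1}.\tag{20}
$$

All brackets are evaluated at $T_0$. Together with Eq. (5), these formulas give $k_2$ and $k_4$ for any hadron list, radius and $\hat\mu$, with no fit.

The on-axis curvature is a weighted mean over species. With $w_i$ the share of species $i$ in $\partial_TD_0$ and $\xi_i=M_i/T_0$,

$$
k_2\big|_{r=0}=\sum_iw_i\left[\frac{S_i(S_i+1)}{6\xi_i}\,\frac{\sum_nz_{in}\,nK_1(n\xi_i)}{\sum_nz_{in}K_2(n\xi_i)}+\frac{T_0^2\langle r^2\rangle_i}{3}\right].\tag{21}
$$

The point-like model contains only the first term. The second arises because the hadron density grows away from the axis, and the scalar clouds of off-axis hadrons reach the axis. The table compares the two terms in the bracket at $T_0=162.45$ MeV and $\mu_B=0$, evaluated by hand from Eq. (21).

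| Hadron | $\langle r^2\rangle$ (fm²) | Spin term | Size term |
|---|---|---|---|
| $\pi$ | 0.61 [19] | 0 | 0.14 |
| $N$ | about 1.6 [20] | 0.02 | 0.36 |
| $\rho$ | no input used | 0.05 | not evaluated |

Pions give no on-axis response in the point-like model, yet their size term is more than twice the spin term of the $\rho$. For nucleons the size term is about twenty times the spin term. We do not quote a total for the full spectrum, because the scalar radii of most resonances are not known.

The closed forms also test the fitted value of $k_4$. Consider the point-like model, $b=b'=c=0$, at $\mu_B=0$ and with $\sigma_i\ge0$. Every hadron with spin has $\xi_i>4.7$, and we allow spins up to $15/2$.

Since $K_\nu(n\xi)\le e^{-(n-1)\xi}K_\nu(\xi)$, the alternating baryon sums in Eqs. (18)–(20) are positive. The same bound shows that quantum statistics raises the ratios needed below by less than 4%. Hence $A>0$ and $C\ge-\bar a\ell^2$, with

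$$
\bar a=\frac{[an^2]_1}{[1]_1}<11.1,\qquad k_2|_{r=0}<2.36 .
$$

Equation (5) then implies, at every radius,

$$
k_4\ \ge\ \tfrac12k_2^2-\bar a\,k_2|_{r=0}\ >\ \tfrac12k_2^2-27 .\tag{22}
$$

For $k_2=10.578$ this requires $k_4>28$. The fitted pair of Ref. [10], with $k_4\simeq-68$, therefore cannot be the bulk Taylor coefficients of that model. Its $k_2$ corresponds to $\sqrt{r^2+\ell^2}\simeq5.6$ fm, close to the wall at 6 fm used there. We have not determined whether the difference comes from the wall prescription or from the numerical procedure.

We next include the pion interactions. At leading order $D_0=\frac32M^2g_1$, and the one-loop scalar radius is $\langle r^2\rangle_\pi=3(\bar l_4-\frac{13}{12})/(8\pi^2F^2)$ [14]. With $\xi=M_\pi/T$, Eqs. (3), (12) and (13) give

$$
\boxed{\ell^2=\frac23\langle r^2\rangle_\pi+\frac1{\pi^2F^2}\sum_{n\ge1}\Big[K_0(n\xi)-\frac{n\xi}{24}K_1(n\xi)\Big]}.\tag{23}
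$$

Corrections are of relative order $(T^2,M_\pi^2)/F^2$. The first term reproduces the pion part of Eq. (18). The second equals $4(g_2-M^2g_3/12)/F^2$. It comes from scattering between thermal pions and has no free parameter.

The interaction term strengthens the suppression of the condensate. To see this, write $g_2=\int_0^\infty dp\,n_B/(4\pi^2E)$, where $n_B$ is the Bose distribution. Differentiating and using $En_B\le T$ gives $M^2g_3\le(1+\xi/2)g_2$. The term is therefore positive whenever $T>M_\pi/22$.

With $M_\pi=138$ MeV and $F=92.2$ MeV, the two terms of Eq. (23) are $0.41$ and $0.13$ fm² at $T=100$ MeV. Extrapolating to $T_0$, where $\chi$PT is only indicative, gives $k_2|_{r=0}\approx0.25$. This corresponds to an on-axis shift of a few tenths of an MeV at $\omega=15$ MeV.

Near the chiral limit, neither a hadron gas nor a low-temperature expansion is needed. Since $\partial_TD_0=-m_l[\partial_T\Sigma+O(\bar m)]$, Eqs. (3) and (16) give

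$$
\boxed{\ell^2\simeq\frac{T}{16\pi f^2\bar m}\Big(1+10\,\frac{\partial_T\ln f}{\partial_T\ln\Sigma}\Big)},\qquad \bar m=\frac{\sqrt{m_l\Sigma}}{f}\to0 .\tag{24}
$$

The remainder is at most logarithmic in $m_l$. The result holds at any fixed temperature in the broken phase where $\partial_T\Sigma\neq0$, and the $\omega^2$ term describes the regime $\omega\ll\bar m$. The mechanism is the one that makes the longitudinal susceptibility of a ferromagnet diverge below its Curie point [21].

As $m_l\to0$, the half-value criterion becomes $\Sigma(T_0)=\Sigma_0/2$. If the chiral transition is continuous, this temperature lies strictly inside the broken phase, so Eq. (24) applies there. If $f$ and $\Sigma$ both decrease with temperature, the coefficient is positive. Under these two conditions, the on-axis curvature $T_0^2\ell^2/2$ of QCD is positive for small $m_l$ and grows as $m_l^{-1/2}$. In the point-like model it stays finite.

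Equation (24) passes two independent checks. The first uses the low-temperature laws $f=F(1-T^2/12F^2)$ and $\Sigma=\Sigma_0(1-T^2/8F^2)$ [22], which give

$$
\ell^2\simeq\frac{23\,T}{48\pi F^2M_\pi}.
$$

The four-dimensional result (23) has exactly this limit, because $\sum_nK_0(n\xi)$ and $\sum_nn\xi K_1(n\xi)$ both approach $\pi/2\xi$ at small $\xi$.

The second check uses a dilute gas of nucleons and antinucleons of total density $n_N$ at low temperature. Their coupling $(g_A/2)\,\tau^a\boldsymbol\sigma\cdot\nabla U_a$ gives, at second order, $\delta f^2=-g_A^2n_N/4T$. To leading order at small $T$, Eq. (24) then adds

$$
\frac{5g_A^2M_\pi}{64\pi F^2}\,\partial_Tn_N
$$

to $\ell^2\partial_TD_0$. The size term of Eq. (18) gives $4\sigma'(0)\,\partial_Tn_N$ for the same quantity. The two agree, because the leading chiral slope of the nucleon scalar form factor is $\sigma'(0)=5g_A^2M_\pi/(256\pi F^2)$ [23].

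We now turn to the combined effect of rotation and baryon density. Let the line at rest be $T_0(1-\kappa_B\hat\mu^2+\dots)$, where the HRG gives $\kappa_B=0.0203(7)$ [9]. Equation (4) holds at each $\hat\mu$. Substituting $\hat\mu=\mu_B/T_c$ produces a term $-k_{22}\,\mu_B^2\omega^2/T_0^4$ in $T_c/T_0$, with

$$
k_{22}=\kappa_Bk_2+\frac{T_0^2}{2}\,\frac{d\ell^2}{d\hat\mu^2}.\tag{25}
$$

The derivative is that of Eq. (18) along the line at rest, and it does not depend on $r$. Far enough from the axis $k_{22}$ is therefore positive, and the joint suppression exceeds the sum of the two separate ones.

For the point-like gas, the trends in $\omega$ and $\mu_B$ seen in Ref. [10] can also be proved at finite real $\omega$, with a wall of fixed radius. The depletion is then a mode sum,

$$
D=\sum_\alpha q_\alpha(r)\,\mathcal N_\alpha(\varepsilon_\alpha/T),\qquad \varepsilon_\alpha=E_\alpha-j_\alpha\omega-B_\alpha\mu_B .
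$$

The weights $q_\alpha\ge0$ do not depend on $T$, $\omega$ or $\mu_B$. The functions $\mathcal N(x)=1/(e^x\mp1)$ are decreasing and convex for $x>0$. We work in the convex region of $(\omega,\mu_B)$ where all $\varepsilon_\alpha$ are positive and the wall is inside the light cylinder. There $D$ increases strictly with $T$, so $T_c$ is unique.

Take two points $(T_k,\omega_k,\mu_{B,k})$, $k=1,2$, on the crossover surface. At their convex combination with weights $s$ and $1-s$,

$$
\frac{\varepsilon_\alpha}{T}=\frac{sT_1}{T}\,\frac{\varepsilon_{\alpha,1}}{T_1}+\frac{(1-s)T_2}{T}\,\frac{\varepsilon_{\alpha,2}}{T_2}.
$$

The two coefficients add up to one, so convexity gives $D\le m_l\Sigma_0/2$ at this point. Hence $T_c\ge sT_1+(1-s)T_2$, which means that $T_c$ is jointly concave in $\omega$ and $\mu_B$ at every radius. If the wall respects $j\to-j$ and charge conjugation, $T_c$ is also even in each variable. It is then non-increasing in both $|\omega|$ and $|\mu_B|$.

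Finally, these results do not resolve the disagreement with Refs. [5–7]. The $r^2$ term in Eq. (5) follows from Poincaré invariance once the bulk coefficients exist, and it has the opposite sign to the lattice trend. Hadron structure and interactions change $\ell^2$, $A$ and $C$, but they cannot change that term.

## IV. SUMMARY

We have calculated the response of the chiral crossover to rotation from the local scalar density. The main results are the following.

- Equation (9) gives the HRG condensate for arbitrary spins and scalar form factors, to all orders in $\omega$. It yields $k_2$, $k_4$ and the mixed coefficient $k_{22}$ without a fit.
- The scalar radii enter the on-axis curvature at the same order as the spins, and they dominate it for pions and nucleons.
- In the bulk point-like model $k_4>k_2^2/2-27$, so the previously fitted pair of coefficients is not a bulk property. With a wall, $T_c$ is jointly concave in $\omega$ and $\mu_B$.
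- Pion interactions add the parameter-free two-loop term in Eq. (23), which further suppresses the condensate.
- In the broken phase of QCD, $\ell^2$ diverges as $m_l^{-1/2}$ with the exact coefficient in Eq. (24). That coefficient involves only $f(T)$ and $\Sigma(T)$, so it can be determined on lattices that do not rotate.
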